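\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\QP}{\mathrm{QPCSP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}

\title{Quantified Promise Graph Colouring between NP and PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantified promise constraint satisfaction problem asks us to distinguish
sentences that hold in a strict template from sentences that fail even in a
relaxed one. Asimi, Barto and Butti isolated it as one of the four essential
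fragments of promise model checking and left its complexity open.

We determine this complexity for two central families of graph templates.
For the pair of cliques $(K_3,K_c)$, the problem is PSPACE-complete if $c\le4$
and NP-complete if $c\ge5$. For a connected non-bipartite graph $G$ and an odd
cycle $C_\ell$ to which it maps, including the triangle, the problem is
NP-complete or PSPACE-complete according to a decidable condition on closed
walks. When $G$ is the odd cycle $C_m$, it is PSPACE-complete for
$m\le3\ell-4$ and NP-complete otherwise. All our hardness results come from one
criterion, proved by running the interactive protocol for PSPACE on several
transcripts at once.
\end{abstract}

\section{Introduction}

The quantified constraint satisfaction problem of a graph $G$, written
$\QCSP(G)$, asks whether a sentence built from atoms, conjunction and both
quantifiers holds in $G$. It is PSPACE-complete for cliques with at least three
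vertices~\cite{BBCJK} and for odd cycles~\cite{MM}. It is in P for bipartite
graphs and in NP for disconnected graphs~\cite{MM}, so the interesting graphs
are connected and non-bipartite. For arbitrary finite templates, Zhuk showed
that the problem is either in $\Pi_2^{\mathrm P}$ or
PSPACE-complete~\cite{Zhuk}.

The promise version has two templates. Suppose that every sentence true in $G$
is true in $H$. Then $\QP(G,H)$ is the problem of accepting the sentences that
are true in $G$ and rejecting those that are false in $H$. Asimi, Barto and
Butti~\cite{ABB} showed that promise model checking comes down to four fragments
of first-order logic. One is the promise CSP, and two more are the subject of
their paper. The fourth is the quantified promise CSP, whose classification they
left open.

\subsection{Promise colouring}

Without universal quantifiers, $\QP(G,H)$ is the promise graph homomorphism
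problem. Its best-known cases arise from 3-colouring, by allowing more colours
or by strengthening the promise. Both are now known to be hard.

\begin{theorem}[\cite{KO,BBKO,OpenAI}]\label{thm:known}
The following problems are NP-hard.
\begin{enumerate}
\item For a fixed non-bipartite 3-colourable graph $G$, distinguish graphs that
map homomorphically to $G$ from graphs that are not 3-colourable.
\item For a fixed $c\ge3$, distinguish 3-colourable graphs from graphs that are
not $c$-colourable.
\end{enumerate}
\end{theorem}

Item~1 is due to Krokhin and Opr\v{s}al~\cite{KO}. Item~2 is proved
in~\cite{BBKO} for $c\le5$, and for all $c$ in the recent
preprint~\cite{OpenAI}. We use that preprint only for NP-hardness when $c\ge6$.

Quantified colouring is PSPACE-complete, and none of these relaxations removes
NP-hardness. One might therefore expect the quantified promise problems to be
PSPACE-complete throughout. We know of no earlier result on this question for
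$G\ne H$. The expectation turns out to be false, and in both families we find
exactly where it fails.

\subsection{Contributions}

Let $\ell\ge3$ be odd, and let the cycle $C_\ell$ have vertex set $\Z_\ell$.
Given a homomorphism $\varphi\colon X\to C_\ell$ and a walk $W$ in $X$, the
\emph{rise} $r_\varphi(W)$ is the number of steps of $\varphi(W)$ that add $1$
minus the number of steps that subtract $1$. The \emph{slack} of $W$ is
$|W|-r_\varphi(W)$, where $|W|$ is the length. For a connected non-bipartite
graph $G$, let $e(G)$ be the least $e$ such that any two vertices, equal or not,
are joined by a walk of length exactly $e$.

\begin{definition}\label{def:loose}
A connected non-bipartite graph $G$ is \emph{$\ell$-loose} if there are $n\ge1$,
a homomorphism $\varphi\colon G^n\to C_\ell$ and a vertex $a$ of $G^n$ such that
every closed walk at $a$ of length at least $e(G)$ has slack at least
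$2(\ell-1)$.
\end{definition}

Our first result is that a small amount of room in the relaxed template makes
quantifier alternation useless.

\begin{theorem}\label{thm:np}
$\QP(G,H)$ is in NP in each of the following cases.
\begin{enumerate}
\item $G=K_3$ and $H=K_c$ with $c\ge5$.
\item $G=K_k$ and $H=K_c$ with $k\ge3$ and $c\ge(k-1)^2+2$.
\item $G$ is $\ell$-loose and $H=C_\ell$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:np}. The certificate answers only polynomially
many plays of the universal player in $G$, as in Chen's
collapsibility~\cite{Chen}. From it we build a strategy against all plays in
$H$. The strategies are related to precolouring extension with spare
colours~\cite{Albertson,AW}, but they must colour a vertex before the later
precoloured vertices are revealed.

\begin{theorem}\label{thm:hard}
$\QP(G,H)$ is PSPACE-hard in each of the following cases.
\begin{enumerate}
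\item $G=K_k$ and $H=K_c$ with $3\le k\le c\le2k-2$.
\item $G$ is connected, non-bipartite and not $\ell$-loose, and it maps
homomorphically to $H=C_\ell$.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:hard} and is the main technical result.
A colouring by $H$ may decode to several assignments at once. The universal
player can exclude a few decoded values, but he cannot choose a value, nor the
assignment that his move affects. We show that this weak influence suffices for
PSPACE-hardness. Together, the three theorems give the following
classification.

\begin{theorem}\label{thm:main}
Let $\ell\ge3$ be odd.
\begin{enumerate}
\item $\QP(K_3,K_c)$ is PSPACE-complete for $c\in\{3,4\}$ and NP-complete for
$c\ge5$.
\item Let $G$ be connected and non-bipartite with a homomorphism to $C_\ell$.
Then $\QP(G,C_\ell)$ is NP-complete if $G$ is $\ell$-loose, and PSPACE-complete
otherwise.
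\item For odd $m\ge\ell$, $\QP(C_m,C_\ell)$ is PSPACE-complete if
$m\le3\ell-4$, and NP-complete otherwise.
\end{enumerate}
\end{theorem}

For cliques $K_k$ with $k\ge4$, our bounds do not meet; see
Section~\ref{sec:open}.

\section{Preliminaries}

\subsection{Sentences and games}

Templates are finite undirected graphs without loops. The clique $K_k$ has
vertices $0,\dots,k-1$. For a finite set $I$, the vertices of $G^I$ are the maps
$x\colon I\to G$, and two of them are adjacent if they are adjacent in every
coordinate. Given a homomorphism $f\colon G^I\to H$ and a map
$\alpha\colon I\to J$, the \emph{minor} $f^\alpha\colon G^J\to H$ is defined by
$f^\alpha(x)=f(x\circ\alpha)$.

A \emph{sentence} is a quantifier prefix followed by a conjunction of atoms
$E(x,y)$ and $x=y$. We write $x\prec y$ if $x$ is quantified before $y$.
An existential player (EP) and a universal player (UP) colour their variables in
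this order. The sentence is true if the EP can ensure that all atoms hold.

Equalities can be removed in polynomial time. If a class of variables linked by
equalities contains a universal variable other than its first member, the
sentence is false in every graph with at least two vertices. Otherwise we
substitute the first member for the others. We therefore allow equalities in
hardness proofs and ignore them in upper bounds. A sentence without equalities
is a graph on its variables, together with the prefix.

Sentences are preserved by powers and by surjective homomorphisms. So
$\QP(G,H)$ is well defined if some power of $G$ maps onto $H$. This covers all
our pairs. A homomorphism from a non-bipartite graph to an odd cycle is onto,
and in a large power of $K_k$ we can give $c-k$ vertices new colours of their
own. A promise problem is \emph{in NP} if some language in NP contains all its
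yes-instances and none of its no-instances. Evaluating the sentence in $G$ shows
that $\QP(G,H)$ is always in PSPACE.

\subsection{Walks in odd cycles}

The rise of a walk has the parity of its length. Modulo $\ell$, it is the
difference between the colours of its two ends. The slack is even and
non-negative, and both quantities add under concatenation. In a connected
non-bipartite graph $G$, any two vertices are joined by walks of every length
at least $e(G)$.

\begin{example}\label{ex:cycles}
For odd $m\ge\ell$, the cycle $C_m$ is $\ell$-loose if and only if
$m\ge3\ell-2$. To see this, note first that $e(C_m)=m-1$. For any $\varphi$ and
$a$, consider the closed walk at $a$ that goes once around $C_m$ in every
coordinate. Its rise is an odd multiple of $\ell$. In one of its two directions
it therefore has slack at most $m-\ell$, so looseness implies $m\ge3\ell-2$.

Conversely, let $m\ge3\ell-2$, and let $\varphi\colon C_m\to C_\ell$ have rise
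$\ell$ around the cycle. A closed walk that winds $w$ times has rise $w\ell$.
If $w\ge1$, its slack is at least $m-\ell$. If $w\le0$, its slack is at least
its length, which we may assume is at least $m-1$.
\end{example}

\begin{example}
A triangle with a pendant path of two edges is $3$-loose. Take any 3-colouring,
and let $a$ be the end of the path. A closed walk at $a$ that reaches the
triangle uses both pendant edges in both directions, so its slack is at least
$4$. Any other closed walk has rise $0$, and $e(G)\ge4$. Since $K_3$ itself is
not $3$-loose, homomorphically equivalent graphs can fall on different sides of
Theorem~\ref{thm:main}.
\end{example}

\section{Locating the cases in NP}\label{sec:np}

We prove Theorem~\ref{thm:np}, first for cliques and then for cycles.

\subsection{Cliques}

Fix $k\ge3$ and a sentence. A \emph{play} assigns vertices of $K_k$ to the
universal variables. It is \emph{sparse} if at most $2k-4$ of the values are
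non-zero. The all-zero play is denoted by $0$.

A \emph{sparse strategy} assigns to each sparse play $p$ a proper $k$-colouring
$\sigma_p$ that extends $p$. We require $\sigma_p(x)=\sigma_q(x)$ whenever $x$
is existential and $p,q$ agree on the variables before $x$. A sentence true in
$K_k$ has a sparse strategy, and a sparse strategy can be checked in polynomial
time. It remains to show that a sentence with a sparse strategy is true in
$K_c$.

\begin{lemma}\label{lem:local}
If there is a sparse strategy, then the following hold.
\begin{enumerate}
\item Every neighbour of a universal variable $y$ is existential and comes
after $y$.
\item Every existential variable has at most $k-1$ universal neighbours. Those
with exactly $k-1$ are pairwise non-adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
The play $0$ rules out edges between universal variables. If an existential
neighbour $x$ of $y$ preceded $y$, the play that gives $y$ the value
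$\sigma_0(x)$ and is zero elsewhere would violate their edge.

A sparse play can give $k$ universal variables distinct colours, since
$k-1\le2k-4$. So they have no common neighbour. Given two sets of $k-1$
universal variables, some sparse play maps each set onto $\{0,\dots,k-2\}$.
It forces the colour $k-1$ on the common neighbours of either set.
\end{proof}

\begin{proposition}\label{prop:quadratic}
A sentence with a sparse strategy is true in $K_c$ for all $c\ge(k-1)^2+2$.
\end{proposition}

\begin{proof}
Name some of the colours $0$, $\star$, and $(j,a)$ for $1\le j,a\le k-1$.
Let $x$ be existential and $a=\sigma_0(x)$. If $a=0$, then $x$ has no universal
neighbour, and the EP plays $0$. Otherwise she plays a colour $(j,a)$ that is
absent from the universal neighbours of $x$. These have already been coloured,
by Lemma~\ref{lem:local}. If there is no such colour, then $x$ has exactly $k-1$
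universal neighbours, coloured $(1,a),\dots,(k-1,a)$, and she plays $\star$.
The colouring is proper because $\sigma_0$ is proper and the variables coloured
$\star$ are pairwise non-adjacent.
\end{proof}

For $k=3$ this uses six colours. The plays with two non-zero values let us save
one more.

\begin{proposition}\label{prop:five}
For $k=3$, a sentence with a sparse strategy is true in $K_c$ for all $c\ge5$.
\end{proposition}

\begin{proof}
Name five of the colours $0,1,2,1',2'$. A universal variable is \emph{marked} if
the UP colours it $1'$ or $2'$. For marked $y$ and $z$, possibly equal, let $yz$
be the play that gives these variables their colours without the primes and is
zero elsewhere.

Let $x$ be existential. If no universal neighbour of $x$ has the colour
$\sigma_0(x)$, the EP plays $\sigma_0(x)$. Otherwise we call $x$
\emph{displaced}. In that case $x$ has an unmarked universal neighbour, so
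\begin{equation}\label{eq:two}
\sigma_p(x)\in\{1,2\}\qquad\text{for $p=0$ and for all plays $p=yz$.}
\end{equation}
A marked variable $y\prec x$ \emph{pins} $x$ to $a$ if $\sigma_{yz}(x)=a$ for
all marked $z\prec x$. The equation then also holds for marked $z\succ x$,
because $yz$ and $yy$ agree before $x$. If $y$ and $z$ both pin $x$, the play
$yz$ shows that they pin it to the same value. The EP colours a displaced $x$
with $a'$ if it is pinned to $a$, and with $\sigma_0(x)'$ if it is not pinned.
This depends only on earlier moves.

We check the edges. Those with a non-displaced existential end are properly
coloured. Suppose that a displaced $x$ has a universal neighbour $y$ of colour
$a'$. By~\eqref{eq:two}, $y$ pins $x$ to $3-a$, so this edge is properly
coloured as well.

Finally, let $x_1\prec x_2$ be adjacent and displaced. By~\eqref{eq:two},
$\sigma_p(x_2)=3-\sigma_p(x_1)$ for all the plays considered. If $x_1$ is pinned
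to $a$, then $x_2$ is pinned to $3-a$. If neither is pinned, we use $p=0$.
In the remaining case, some $y$ pins $x_2$ to $a$, and $x_1$ is not pinned.
Then $x_1\prec y$, since otherwise $y$ would pin $x_1$. Hence
$a=3-\sigma_{yy}(x_1)=3-\sigma_0(x_1)$. In each case $x_1$ and $x_2$ receive
different colours.
\end{proof}

\subsection{Odd cycles}

\begin{proposition}\label{prop:loose}
If $G$ is $\ell$-loose, then $\QP(G,C_\ell)$ is in NP.
\end{proposition}

\begin{proof}
Take $n,\varphi,a$ from Definition~\ref{def:loose}. We accept a sentence if it
satisfies two conditions.
\begin{enumerate}
\item[(a)] Its graph has a homomorphism $\sigma$ to $G^n$ that sends every
universal variable to $a$.
\item[(b)] Let $W$ be a walk from a universal variable $y$ to a universal
variable $y'$. If $y\ne y'$, or if $W$ visits a variable preceding $y$, then
$|W|\ge e(G)$.
\end{enumerate}
This is an NP test.

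Suppose that the sentence is true in $G$. Answering the $n$ constant plays given
by the coordinates of $a$ yields (a). If $y\ne y'$ in (b), the UP can choose
their values freely. So any two vertices of $G$ are joined by a walk of length
$|W|$. Now let $y=y'$, and suppose that $W$ visits $x\prec y$ after $t$ steps.
Fix the game up to $x$, and let $v$ be the value of $x$. Since $y$ can still
take any value, every vertex of $G$ is joined to $v$ by walks of lengths $t$ and
$|W|-t$. Again $|W|\ge e(G)$.

Conversely, assume (a) and (b). Put $\psi=\varphi\circ\sigma$, and measure slack
with respect to $\psi$. The colour chosen by the UP for $y$ can be written
uniquely as $\psi(y)+\delta_y$ with $\delta_y\in\{0,2,\dots,2(\ell-1)\}$.
Define the \emph{cost} of a walk that starts at a universal variable $y$ to be
its slack if it visits a variable preceding $y$, and its slack plus $\delta_y$
otherwise. Let $\delta(x)$ be the minimum of $2(\ell-1)$ and the costs of all
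such walks ending at $x$. This even number does not depend on moves made after
$x$. The EP colours $x$ with $\psi(x)+\delta(x)$.

The same formula describes the moves of the UP. Indeed, the trivial walk at $y$
costs $\delta_y$. Any other walk ending at $y$ either includes $\delta_y$ in its
cost or falls under (b). In the second case, $\sigma$ maps it to a closed walk
at $a$ of length at least $e(G)$, so it costs at least $2(\ell-1)$. Thus
$\delta(y)=\delta_y$.

Let $xx'$ be an edge with rise $\varepsilon\in\{-1,1\}$. Extending walks along
it in either direction gives
\[
\delta(x')\le\delta(x)+1-\varepsilon
\qquad\text{and}\qquad
\delta(x)\le\delta(x')+1+\varepsilon .
\]
So the odd number $\varepsilon+\delta(x')-\delta(x)$ equals $1$ or $-1$.
Hence $\psi+\delta$ is a homomorphism to $C_\ell$, and the EP wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The three items are Propositions~\ref{prop:five}, \ref{prop:quadratic}
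and~\ref{prop:loose}, respectively.
\end{proof}

\section{Locating the PSPACE-hard cases}\label{sec:hard}

Both parts of Theorem~\ref{thm:hard} follow from the next statement.
The support $\supp w$ of a function into an abelian group is the set where it is
non-zero.

\begin{proposition}\label{prop:criterion}
Let $G,H$ be graphs with at least one edge, $U$ a non-empty set of vertices of
$H$, $A$ an abelian group, and $L\ge1$. Suppose that each homomorphism
$f\colon G^I\to H$ is assigned a function $w_f\colon I\to A$ such that
\begin{enumerate}
\item[\textup{(W1)}] $1\le|\supp w_f|\le L$;
\item[\textup{(W2)}] $w_{f^\alpha}(j)=\sum_{i\in\alpha^{-1}(j)}w_f(i)$ for every
$\alpha\colon I\to J$ and $j\in J$;
\item[\textup{(W3)}] if $Z\subseteq G^I$ consists of tuples that agree on
$\supp w_f$, then $U\not\subseteq f(Z)$.
\end{enumerate}
Then it is PSPACE-hard to distinguish sentences true in $G$ from sentences on
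which the UP wins in $H$ using only colours from $U$.
\end{proposition}

\subsection{A game with vetoes}

Let $V$ be a finite set with $|V|\ge2$. A \emph{system over $V$} has variables
$u_1,\dots,u_n$, quantified in this order. Existential variables range over
$\{0,1\}$, and universal variables over $V$. Each constraint is an arbitrary
relation on at most three variables, at least one of which is existential.

In the \emph{$L$-veto game} on a system, the EP produces sets
$\Theta_0,\dots,\Theta_n$ in turn. The members of $\Theta_t$, called
\emph{threads}, are assignments to $u_1,\dots,u_t$ that satisfy all constraints
on these variables. She must obey three rules.
\begin{enumerate}
\item $1\le|\Theta_t|\le L$.
\item Every thread in $\Theta_{t-1}$ extends to a thread in $\Theta_t$.
\item If $u_t$ is universal, the UP first \emph{vetoes} a set
$\Delta\subseteq V$ with $|\Delta|\le L$. Some thread in $\Theta_t$ must then
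give $u_t$ a value outside $\Delta$.
\end{enumerate}
She wins if she produces $\Theta_n$.

\begin{lemma}\label{lem:veto}
Fix $V$ and $L$. From a quantified Boolean formula $\Phi$ one can compute in
polynomial time a system $\Psi$ over $V$ with the following properties.
If $\Phi$ is true, then $\Psi$ is true. If $\Phi$ is false, then the UP wins the
$L$-veto game on $\Psi$.
\end{lemma}

\begin{proof}
We use Shen's arithmetization~\cite{Shen} from the proof of
$\mathrm{IP}=\mathrm{PSPACE}$~\cite{Shamir}. It describes integer polynomials
$P_0,\dots,P_M$ in the variables of $\Phi$, of total degree at most $D$, where
$M,D\ge1$ are polynomially bounded. The polynomial $P_0$ is the constant $1$ if
$\Phi$ is true and $0$ otherwise. The polynomial $P_M$ is given by an arithmetic
formula. For $j<M$, the polynomial $P_j$ is a specified one of
\[
P'P'',\qquad P'+P''-P'P'',\qquad (1-x_i)P'+x_iP'',
\]
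where $P'$ and $P''$ arise from $P_{j+1}$ by setting a specified variable $x_i$
to $0$ and to $1$. In particular, a value of $P_j$ is determined by two values
of $P_{j+1}$.

Put $R=LM$ and $B=2RD$. Construct a field $F$ of characteristic two whose
elements have polynomial length and encode the strings in $V^{B^L}$
injectively~\cite{Shoup}. Note that $|F|\ge2R$. A \emph{claim of level $j$} is a
statement $P_j(x)=v$ over $F$. The following protocol starts with the claim
$P_0(0,\dots,0)=1$ and runs for $R$ rounds. It merges claims along a curve, as
in~\cite{LFKN}, but it never discards a claim. Each round has two steps.
\begin{enumerate}
\item For every level $j<M$ that has claims, list the at most $2R$ points at
which $P_{j+1}$ is needed to verify them. Let $\gamma_j$ be the interpolating
curve of degree less than $2R$ that passes through these points at fixed
distinct parameters. The EP sends a univariate polynomial $h_j$ of degree at
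most $B$. A referee checks that the claims of level $j$ come out right when
$h_j$ is used in place of $P_{j+1}\circ\gamma_j$.
\item The UP sends a string $\rho\in V^{B^L}$, one symbol at a time. For every
$j$ as above, the claim $P_{j+1}(\gamma_j(\rho))=h_j(\rho)$ is added.
\end{enumerate}
The referee accepts if all checks succeed and all claims of level $M$ are true.
This is a polynomial-time predicate of the messages. The system $\Psi$ has
variables for the bits sent by the EP and the symbols sent by the UP. They are
followed by existential variables for the inputs and gates of a circuit
computing the predicate. The constraints define these variables and require the
output $1$.

If $\Phi$ is true, the EP wins by always sending $h_j=P_{j+1}\circ\gamma_j$.

Suppose that $\Phi$ is false. The \emph{depth} of a thread is the greatest level
at which it has a false claim. It is defined because the initial claim is false.
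If a thread ever fails a check or has depth $M$, then the EP loses, since that
thread cannot be extended to satisfy all constraints. Assume that this has not
happened, and consider the threads $\theta_1,\dots,\theta_r$ after step~1 of a
round. If $\theta_i$ has depth $j$, then $h_j\ne P_{j+1}\circ\gamma_j$ in
$\theta_i$. So at most $B$ strings $\rho$ fail to increase its depth. Call these
strings \emph{bad for $\theta_i$}.

There are at most $B^L$ tuples $(\rho_1,\dots,\rho_r)$ in which each $\rho_i$ is
bad for $\theta_i$. The UP enumerates them. At the $q$-th symbol of his message,
he vetoes the $q$-th symbols of the $r$ strings in the $q$-th tuple. Suppose
that the number of threads stays the same during this message. Then the threads
at its end are exactly the extensions of $\theta_1,\dots,\theta_r$. They cannot
all have received bad strings, because the veto for the resulting tuple would
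have been violated. So some thread has gained depth.

By rule~2, neither the number of threads nor the sum of their depths ever
decreases. The number of threads changes in at most $L-1$ rounds, and the sum
increases in every other round. After $R$ rounds the sum exceeds $L(M-1)$, so
some thread has depth $M$.
\end{proof}

\subsection{From vetoes to colourings}

We encode the game by powers of $G$ linked through minors, as is usual for
promise CSPs~\cite{BBKO}. To recover threads from such an encoding we need a
gluing lemma. Its proof maximizes a list size, in the spirit of~\cite{BK}.
The \emph{marginal} of an $A$-valued function on assignments is obtained by
summing over the values of the omitted variables.

\begin{lemma}\label{lem:glue}
Let $p=2L+1$, and let $X$ be a finite set of variables. For each $T\subseteq X$
with $|T|\le pL$, let $w_T$ be an $A$-valued function on the assignments to $T$
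with $1\le|\supp w_T|\le L$. Suppose that $w_T$ is the marginal of $w_{T'}$
whenever $T\subseteq T'$.

Then there is exactly one function $w$ on the assignments to $X$ that has
$|\supp w|\le L$ and has marginal $w_T$ for all $T$ with $|T|\le p$. Moreover,
for each $\theta\in\supp w$ and each such $T$, there is $T'\supseteq T$ with
$\theta|_{T'}\in\supp w_{T'}$.
\end{lemma}

\begin{proof}
For $T\subseteq T'$, every member of $\supp w_T$ extends to a member of
$\supp w_{T'}$. Start with $T_0=\emptyset$. As long as adding at most $p$
variables to $T_0$ can increase $|\supp w_{T_0}|$, do so. This stops with
$|T_0|\le p(L-1)$.

Now let $|T|\le p$. Restriction is a value-preserving bijection from
$\supp w_{T_0\cup T}$ to $\supp w_{T_0}$. So each $\beta\in\supp w_{T_0}$ has a
unique extension in $\supp w_{T_0\cup T}$. By uniqueness, these extensions are
compatible as $T$ varies, and they combine into an assignment $\theta_\beta$ to
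$X$. Put $w(\theta_\beta)=w_{T_0}(\beta)$, and let $w$ be zero elsewhere. Its
marginal on $T_0\cup T$ is $w_{T_0\cup T}$. This proves existence and the last
statement.

The supports of two such functions contain at most $2L$ assignments in total.
These can be told apart on a set of at most $2L-1$ variables. The marginal on
that set determines both functions, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Put $N=|G|^L(|U|-1)+1$, and let $V$ be the vertex set of $G^N$. Given $\Phi$,
take the system $\Psi$ over $V$ from Lemma~\ref{lem:veto}. For each set $T$ of
at most $(2L+1)L$ variables of $\Psi$, let $S_T$ be the set of assignments to
$T$ that satisfy all constraints within $T$. The \emph{block} of $T$ is a fresh
copy of the graph $G^{S_T}$. Its vertices are variables of the new sentence, and
its edges are atoms. If $S_T$ is empty, the block is a single vertex with a
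loop. For $T\subseteq T'$, let $\alpha\colon S_{T'}\to S_T$ be restriction. We
add an equality between each vertex $x$ in the block of $T$ and the vertex
$x\circ\alpha$ in the block of $T'$.

The prefix has stages $0,\dots,n$. Stage $0$ contains the block of $\emptyset$,
and stage $t$ contains the blocks of the sets whose last variable is $u_t$.
If $u_t$ is universal, then $S_{\{u_t\}}=V$, and the block of $\{u_t\}$ contains
the projections $y_1,\dots,y_N$ given by $y_i(d)=d_i$. These $N$ variables are
quantified universally at the start of the stage. All other variables are
existential. The sentence has polynomial size.

Suppose that $\Phi$ is true. In $G$, the EP follows a winning strategy for
$\Psi$. She reads the colours of $y_1,\dots,y_N$ as the value of the
corresponding universal variable. If $\theta$ is the current assignment, she
gives a vertex $x$ in the block of $T$ the colour $x(\theta|_T)$. This agrees
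with the moves of the UP and satisfies all atoms.

Suppose that $\Phi$ is false. In $H$, the UP follows his winning strategy for
the veto game, as follows. If no atom is violated after stage $t$, then each
block coloured so far carries a homomorphism $f_T$. By the equalities, $f_T$ is
a minor of $f_{T'}$ for $T\subseteq T'$. Extend each $w_{f_T}$ by zero outside
$S_T$. By (W1) and (W2), Lemma~\ref{lem:glue} applies and gives a function $w^t$
on the assignments to $u_1,\dots,u_t$. Let $\Theta_t=\supp w^t$. By the last
statement of the lemma, its members satisfy the constraints. By uniqueness,
$w^{t-1}$ is the marginal of $w^t$. Thus rules~1 and~2 hold.

When his strategy vetoes $\Delta$ at $u_t$, the UP picks $|U|$ indices $i$ with
the same tuple $(d_i)_{d\in\Delta}$. These exist by the choice of $N$. He gives
the corresponding variables $y_i$ all the colours in $U$, and gives the others
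any colour in $U$. By (W3), the support of $w_{f_{\{u_t\}}}$ is not contained in
$\Delta$. This function is a marginal of $w^t$, so rule~3 holds.

If no atom were ever violated, the EP would therefore win the veto game. This
contradicts Lemma~\ref{lem:veto}.
\end{proof}

\subsection{Odd cycles}

Let $G$ be connected and non-bipartite, and let $f\colon G^I\to C_\ell$ be a
homomorphism. We define $w_f$ by winding numbers, extending the degrees that
Krokhin and Opr\v{s}al~\cite{KO} use for cycles. The \emph{reduced form} of a
walk in $G$ is obtained by repeatedly replacing a backtrack $v,u,v$ by $v$.

\begin{lemma}\label{lem:homotopy}
Two walks in $G^I$ that have the same reduced form in every coordinate have the
same rise.
\end{lemma}

\begin{proof}
Changing one interior vertex of a walk changes its rise by a multiple of
$2\ell$ of absolute value at most $4$. So the rise stays the same. Appending a
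backtrack does not change it either, and hence we may assume that the two walks
have equal length.

Within a single coordinate, the move from $v,u,v,v'$ to $v,v',v,v'$ changes one
vertex and shifts a backtrack forward. The middle vertex of a backtrack can also
be changed freely. By such moves, each coordinate of either walk becomes its
reduced form followed by backtracks along a fixed edge. The two resulting walks
coincide.
\end{proof}

Fix a vertex $v_0$ of $G$, and let $\Gamma$ be the group of reduced closed walks
of even length at $v_0$. It has index two in the fundamental group of $G$, so it
is finitely generated. Let $L$ be the greatest length of a walk in a fixed
finite generating set, and put $A=\operatorname{Hom}(\Gamma,\Z)$.

Given $(W_i)\in\Gamma^I$, pad the walks with backtracks to a common length. This
gives a closed walk in $G^I$. By Lemma~\ref{lem:homotopy}, its rise is well
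defined and gives a homomorphism $\Gamma^I\to\Z$. We write this homomorphism as
\[
(W_i)_{i\in I}\ \longmapsto\ \sum_{i\in I}w_f(i)(W_i),\qquad w_f(i)\in A .
\]

\begin{lemma}\label{lem:winding}
The functions $w_f$ satisfy \textup{(W1)} and \textup{(W2)}. If $G$ is not
$\ell$-loose, they also satisfy \textup{(W3)} with $U=\Z_\ell$.
\end{lemma}

\begin{proof}
The map $x\mapsto x\circ\alpha$ sends the walk $(W_j)_{j\in J}$ to
$(W_{\alpha(i)})_{i\in I}$. This gives (W2).

An odd closed walk at $v_0$, followed in all coordinates, has odd rise.
Traversing it twice shows that $w_f\ne0$. For each $i\in\supp w_f$, choose a
generator or the inverse of one on which $w_f(i)$ is positive. Following these
walks simultaneously gives a walk of length at most $L$ and rise at least
$|\supp w_f|$. This proves (W1).

Put $J=\supp w_f$. Call a walk in $G^I$ \emph{null} if its coordinates in $J$
reduce to trivial walks. A closed null walk has even length. Moving its base
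point to the constant tuple $v_0$ along a connecting walk shows that its rise is
$0$.

Suppose that (W3) fails. Then for some $a\in G^J$, the set
$Z=\{x: x|_J=a\}$ receives all $\ell$ colours. Choose $\alpha\colon I\to J$ that
is the identity on $J$. Put $\varphi=f^\alpha$ and $x_0=a\circ\alpha$. For each
$x\in Z$, choose a null walk $Q_x$ of length $2e(G)$ from $x_0$ to $x$. Its rise
is even and congruent to $f(x)-f(x_0)$ modulo $\ell$. These rises take at least
$\ell$ distinct even values, so there are $x,x'\in Z$ with
\[
r_f(Q_{x'})-r_f(Q_x)\ge2(\ell-1).
\]

Let $W$ be a closed walk at $a$ in $G^J$ with $|W|\ge e(G)$. By filling in the
other coordinates, extend it to a walk $\widetilde W$ from $x$ to $x'$ in $G^I$.
Follow $Q_x$, then $\widetilde W$, then $Q_{x'}$ backwards, and finally
$W\circ\alpha$ backwards. The result is a closed null walk. Hence
\begin{equation}\label{eq:rise}
r_\varphi(W)=r_f(\widetilde W)-\bigl(r_f(Q_{x'})-r_f(Q_x)\bigr).
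\end{equation}
Thus $r_\varphi(W)\le|W|-2(\ell-1)$, and $\varphi$ and $a$ show that $G$ is
$\ell$-loose.
\end{proof}

\begin{remark}
Looseness is decidable. Suppose that $f$ and a vertex $x$ witness it. Applying
\eqref{eq:rise} with $x'=x$ shows that $f^\alpha$ and $x|_J$ witness it as well.
So it suffices to consider $n\le L$ in Definition~\ref{def:loose}. For given
$\varphi$ and $a$, the least slack is found by a shortest-path computation.
\end{remark}

\subsection{Cliques}

For cliques we use the structure theorem of Brakensiek and Guruswami~\cite{BG}.
Appendix~\ref{app} proves it in the form stated here.

\begin{lemma}[cf.~\cite{BG}]\label{lem:clique}
Let $3\le k\le c\le2k-2$, and let $f\colon K_k^I\to K_c$ be a homomorphism.
There is exactly one $i\in I$ for which there are distinct colours
$\gamma_0,\dots,\gamma_{k-1}$ such that $f(x)=\gamma_a$ implies $x(i)=a$.
\end{lemma}

We call this coordinate \emph{decisive}. The colours $\gamma_a$ need not occur
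in the image of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Item~2 follows from Lemma~\ref{lem:winding} and
Proposition~\ref{prop:criterion}. For item~1, take $A=\Z$ and $L=1$, and let
$w_f$ be the indicator function of the decisive coordinate. If $i$ is decisive
for $f$, then the same colours show that $\alpha(i)$ is decisive for $f^\alpha$.
So (W1) and (W2) hold. Tuples with $x(i)=a$ avoid the $k-1$ colours $\gamma_b$
with $b\ne a$, so they receive at most $c-(k-1)\le k-1$ colours. Hence (W3)
holds for any set $U$ of $k$ colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All these problems are in PSPACE. They are NP-hard by Theorem~\ref{thm:known},
since a graph that is not 3-colourable does not map to $C_\ell$. Items~1 and~2
now follow from Theorems~\ref{thm:np} and~\ref{thm:hard}. Item~3 follows from
item~2 and Example~\ref{ex:cycles}.
\end{proof}

\section{Open questions}\label{sec:open}

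The following cases of cliques remain.

\medskip\noindent\emph{Question 1:} What is the complexity of $\QP(K_k,K_c)$ for
$k\ge4$ and $2k-1\le c\le(k-1)^2+1$?

\medskip Our proof of hardness for $c\le2k-2$ lets the UP use only $k$ fixed
colours. Against such a player the bound is exact. With $c\ge2k-1$, the EP can
follow $\sigma_0$ and replace its $k-1$ non-zero colours by colours that he
cannot use. A hardness proof for Question~1 would therefore have to give the UP
more colours. We also ask about other templates.

\medskip\noindent\emph{Question 2:} Is $\QP(G,H)$ in NP or PSPACE-complete for
every admissible pair of graphs?

\medskip\noindent\emph{Question 3:} Does the gap between $\Pi_2^{\mathrm P}$ and
PSPACE from~\cite{Zhuk} persist for all finite promise templates?

\appendix
\section{Proof of Lemma~\ref{lem:clique}}\label{app}

For $|I|=1$ the map $f$ is injective and there is nothing to prove. Assume
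$|I|\ge2$. A \emph{line in direction $i$} consists of the $k$ tuples with
prescribed values outside $i$. The value at $i$ is the \emph{position} on the
line. Two lines in direction $i$ are \emph{adjacent} if they differ in every
other coordinate, and a \emph{frame} is a set of $k$ pairwise adjacent lines.
A line is \emph{rainbow} if it has $k$ distinct colours. Since $f$ is proper, we
have the following.
\begin{quote}
$(\ast)$ A colour that occurs on two adjacent lines occurs once on each, and at
the same position.
\end{quote}

\noindent\emph{Step 1: a frame with a rainbow line has at least two.}
Otherwise each of the other $k-1$ lines has a repeated colour. By $(\ast)$,
these colours are distinct and absent from the rainbow line. This requires
$2k-1$ colours.

\medskip\noindent\emph{Step 2: if a direction has a rainbow line, then every
frame in that direction has one.}
Let $Q_0,\dots,Q_{k-1}$ be a frame in direction $i$ without a rainbow line.
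Choose a repeated colour $h_v$ on each $Q_v$. These colours are distinct; let
$D$ be the set of all other colours. Fix $j\ne i$, and let $Q_{uv}$ be the line
that agrees with $Q_v$ at $j$ and with $Q_u$ elsewhere. We show that no $Q_{uv}$
is rainbow. This suffices, because every frame in direction $i$ is reached from
the given one by permuting the values in one coordinate at a time, and every
line lies in a frame.

Suppose that $Q_{uv}$ is rainbow, so that $u\ne v$. It avoids $h_t$ for all
$t\notin\{u,v\}$. Hence $|D|=k-2$, and its colours are exactly
$D\cup\{h_u,h_v\}$. Fix $t\notin\{u,v\}$. The lines $Q_{uv},Q_{vt},Q_{tu}$ are
pairwise adjacent. If $Q_{vt}$ is rainbow, it contains $h_t$ by the same count.
If it is not, then by $(\ast)$ its repeated colour must be $h_t$. Likewise,
$Q_{tu}$ contains $h_t$, and repeats it unless it is rainbow. By $(\ast)$, both
lines are therefore rainbow.

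The colours in $D$ now occupy the same $k-2$ positions on all three lines. Each
of $h_u,h_v,h_t$ has a single position on the two lines that contain it. Any two
of these colours share a line, so their positions differ. Only two positions
remain, a contradiction.

\medskip\noindent\emph{Step 3: at most one direction has rainbow lines.}
Suppose that two directions do. Write tuples as $(x,y,r)$, where $x$ and $y$ are
the values in these directions and $r$ is the possibly empty remainder. Let
$(\cdot,b,r)$ be rainbow. Apply Steps~1 and~2 to a frame in the second direction
that has a line with remainder $r$. We obtain a rainbow line $(a,\cdot,r')$,
where $r'$ differs from $r$ in every coordinate.

The $2k-2$ tuples $(x,b,r)$ with $x\ne a$ and $(a,y,r')$ with $y\ne b$ have
distinct colours, so they use all colours. It follows that
$f(a,b,r')=f(x^*,b,r)$ for some $x^*\ne a$, and $f(a,b,r)=f(a,y^*,r')$ for some
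$y^*\ne b$. Choose $r''$ that differs from both $r$ and $r'$ in every
coordinate. The tuple $(x^*,y^*,r'')$ is adjacent to all $(x,b,r)$ with
$x\ne x^*$ and to all $(a,y,r')$ with $y\ne y^*$. These neighbours use all
colours, a contradiction.

\medskip\noindent\emph{Step 4: existence.}
We use induction on $|I|$. By Step~3, some direction $j$ has no rainbow line.
Choosing a repeated colour on each of its lines gives, by $(\ast)$, a
homomorphism $h\colon K_k^{I\setminus\{j\}}\to K_c$. Let $i$ be decisive for $h$,
and fix $a$. The set $C$ of colours that $h$ takes on tuples with $x(i)=a$ has
at most $c-(k-1)\le k-1$ elements.

Suppose that every $\gamma\in C$ equals $f(z_\gamma)$ for some $z_\gamma$ with
$z_\gamma(i)\ne a$. Since $|C|\le k-1$, some line in direction $j$ has value $a$
at $i$ and is adjacent to the lines through all the $z_\gamma$. Its chosen
repeated colour lies in $C$, contrary to $(\ast)$. So $f$ takes some colour
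$\gamma_a\in C$ only on tuples with $x(i)=a$. Each $\gamma_a$ does occur, so
these colours are distinct, and $i$ is decisive for $f$.

\medskip\noindent\emph{Step 5: uniqueness.}
Let $i$ be decisive. A line in another direction has at most $k-1$ colours, so
it is not rainbow. In a frame in direction $i$, repeated colours on different
lines are distinct, and none of them is a $\gamma_a$. Since $c-k<k$, some line
of the frame is rainbow. Thus $i$ is the only direction with rainbow lines.
\qed

\end{document}
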